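\documentclass[a4paper]{article}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round,comma,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\col}{\operatorname{col}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A Short Proof of the Uniqueness Criterion for the Lasso Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ewald and
Schneider that characterizes when the weighted Lasso has a unique
solution for every response vector. The regressor matrix is arbitrary,
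and any of the penalization weights may vanish. We observe that
uniqueness for all responses means injectivity of the regressor matrix
on certain orthants, which is the same as injectivity on the coordinate
subspaces they span. This treats necessity and sufficiency together and
leaves only a count of columns. The argument also yields the largest
dimension that a set of Lasso solutions can have.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Lasso \citep{Tibshirani96} may have several solutions when the
regressor matrix $X$ lacks full column rank, and many articles give
conditions that exclude this. For a fixed response, it suffices that the
columns most correlated with the residual be linearly independent
\citep[see][Lemma~2, and the references there]{Tibshirani13}, and
\cite{ZhangEtAl15} give a condition that is also necessary. For all
responses at once, columns in general position suffice under uniform
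tuning \citep{Tibshirani13}. The exact criterion is due to
\citet[Theorem~14]{EwaldSchneider20}: the row space of $X$ must avoid
those points of the box defined by the weights at which more than
$\rk(X)$ coordinates attain their bounds. It was extended to polyhedral
norms by \cite{SchneiderTardivel22}, to polyhedral gauges by
\cite{GraczykEtAl23}, and to convex piecewise linear penalties by
\cite{EverinkEtAl24}. These extensions work with subdifferentials and
the faces of polytopes or polyhedral complexes.

The original proof handles the two implications separately. For
necessity, it builds two explicit solutions from a linear relation among
the columns, with special provisions for zero columns and unpenalized
coefficients. For sufficiency, it combines the Karush-Kuhn-Tucker (KKT)
conditions with the uniqueness of the fitted values to find a dependent
set of columns, which it then enlarges repeatedly.

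In this paper, we prove the criterion in full generality without quoting
any result on the Lasso. One expansion of the objective function shows
that the solution sets are exactly the fibers of $X$ on certain orthants.
A linear map is injective on a set $C$ if and only if its kernel meets
$C-C$ only in zero, and for an orthant, $C-C$ is a coordinate subspace.
This single equivalence replaces both the construction of two solutions
and the extraction of dependent columns. Signs, zero columns and zero
weights then need no separate treatment, and neither subdifferentials
nor a separate argument for the fitted values are required.

The simplification lies in this reduction, and the ingredients have
precedents. For a fixed response, the description of the solution set is
known \citep{Mangasarian88,Tibshirani13}, and
\citet[Corollary~2.23]{XueZhang25} express uniqueness through the same
cone and $\ker(X)$. Our intermediate condition of linear independence
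parallels the result of \cite{Wachsmuth13} on Lagrange multipliers that
are unique for all objective functions. The move along a line in the
last step of our proof is that of \cite{EwaldSchneider20}. We make it
once, at a maximal index set, as in the usual proof that a polytope has
a vertex. To our recollection, \cite{SchneiderTardivel22} use an extremal
face in a similar way.

Section~\ref{sec:setting} fixes the notation and describes the solution
sets. Section~\ref{sec:unique} proves the criterion and adds two
by-products, and Section~\ref{sec:conclusion} concludes.

\section{Setting, Notation, and a Basic Result}
\label{sec:setting}

Let $X \in \R^{n\times p}$ and $\lambda_1,\dots,\lambda_p \geq 0$ be
arbitrary. For $y \in \R^n$, let $S(y)$ be the set of \emph{Lasso
solutions}, that is, of minimizers over $\R^p$ of
$$
L(b) = \|y - Xb\|^2 + 2\sum_{j=1}^p \lambda_j |b_j|.
$$
This set is non-empty, because $L$ is a continuous coercive function of
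the vector $(Xb,\lambda_1b_1,\dots,\lambda_pb_p)$, which ranges over a
linear space.

We write $X'$, $\col(X)$ and $\rk(X)$ for the transpose, column space and
rank of $X$, and $X_E$ for the submatrix of columns indexed by $E$. The
part of the row space that lies in the $\lambda$-box is the compact set
$$
P = \{v \in \col(X') : |v_j| \leq \lambda_j \text{ for all } j\},
$$
which contains $0$. For $v \in P$, put
$$
E(v) = \{j : |v_j| = \lambda_j\}
\quad\text{and}\quad
C(v) = \{b \in \R^p : v_jb_j = \lambda_j|b_j| \text{ for all } j\}.
$$
The orthant $C(v)$ is a Cartesian product whose $j$-th factor is $\{0\}$
for $j \notin E(v)$, and a closed half-line or all of $\R$ for
$j \in E(v)$. Its set of differences is therefore
\begin{equation} \label{eqn:span}
C(v) - C(v) = \{h \in \R^p : h_j = 0 \text{ for all } j \notin E(v)\}.
\end{equation}

\begin{lemma} \label{lem:fibers}
The sets $S(y)$ with $y \in \R^n$ are exactly the sets
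\begin{equation} \label{eqn:fiber}
\{c \in C(v) : Xc = Xb\} \quad\text{with } v \in P \text{ and } b \in C(v).
\end{equation}
\end{lemma}

\begin{proof}
Given $y$ and $b$, put $v = X'(y - Xb)$ and
$g(c) = \sum_j (\lambda_j|c_j| - v_jc_j)$. Expanding the square gives
\begin{equation} \label{eqn:identity}
L(c) - L(b) = \|X(c-b)\|^2 + 2\big(g(c) - g(b)\big)
\quad\text{for all } c \in \R^p.
\end{equation}
If $v \in P$ and $b \in C(v)$, then $g \geq 0$ with zero set $C(v)$, so
\eqref{eqn:identity} shows that $S(y)$ is the set \eqref{eqn:fiber}.
Every such pair $(v,b)$ occurs: write $v = X'z$ and take $y = Xb + z$.

Conversely, given $y$, take $b \in S(y)$. By \eqref{eqn:identity} at
$b + t(c-b)$ and the convexity of $g$,
$$
0 \leq t^2\|X(c-b)\|^2 + 2t\big(g(c) - g(b)\big)
\quad\text{for } 0 < t \leq 1.
$$
Dividing by $t$ and letting $t \to 0$ shows that $b$ minimizes $g$. Since
$g$ is unbounded below if some $|v_j| > \lambda_j$, we have $v \in P$,
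and $g(b) \leq g(0) = 0$ gives $b \in C(v)$. So the first part applies.
\end{proof}

\section{The Criterion for Uniqueness}
\label{sec:unique}

For $\M \subseteq \{1,\dots,p\}$, \cite{EwaldSchneider20} consider the set
$$
\B_\M = \{v \in \R^p : |v_j| = \lambda_j \text{ for } j \in \M, \;
|v_j| \leq \lambda_j \text{ for } j \notin \M\}.
$$
Their theorem is the equivalence of (a) and (c) below.

\begin{theorem}[Uniqueness] \label{thm:unique}
For any $X \in \R^{n \times p}$ and $\lambda_1,\dots,\lambda_p \geq 0$,
the following are equivalent.
\begin{itemize}
\item[(a)] For every $y \in \R^n$, there is exactly one Lasso solution.
\item[(b)] For every $v \in P$, the columns of $X_{E(v)}$ are linearly
independent.
\item[(c)] $\col(X') \cap \B_\M = \emptyset$ whenever $|\M| > \rk(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibers}, (a) says that $X$ is injective on every
$C(v)$, that is, that $\ker(X)$ meets every $C(v) - C(v)$ only in zero.
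By \eqref{eqn:span}, this is (b).

As $\col(X') \cap \B_\M = \{v \in P : \M \subseteq E(v)\}$, condition (c)
says that $|E(v)| \leq \rk(X)$ for all $v \in P$. This follows at once
from (b). For the converse, it suffices to check (b) when $E = E(v)$ is
maximal under inclusion among the sets $E(w)$, $w \in P$. For such $E$,
\begin{equation} \label{eqn:spanning}
\col(X_E) = \col(X).
\end{equation}
Otherwise, some $z$ satisfies $X_E'z = 0$ and $X'z \neq 0$. The line
$v + tX'z$ lies in $\col(X')$ and keeps the coordinates in $E$ fixed. At
the largest $t$ for which it is still in the compact set $P$, a further
coordinate is at its bound, contradicting maximality. So under (c), the
at most $\rk(X)$ columns of $X_E$ span a space of dimension $\rk(X)$, and
are therefore independent.
\end{proof}

This completes the proof of the criterion. The rest of the section
illustrates it and records what else the argument gives.

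\begin{example}
Let $X = (1,2)$, a matrix also used in \cite{EwaldSchneider20}. Then
$P = \{t(1,2)' : |t| \leq \min(\lambda_1,\lambda_2/2)\}$, and both
coordinates can be at their bounds together only if
$\lambda_2 = 2\lambda_1$. So uniqueness fails for some $y$ precisely when
$\lambda_2 = 2\lambda_1$. This includes least squares, where both weights
are zero.
\end{example}

The geometry of $S(y)$ for a fixed response is studied in
\cite{DupuisVaiter23}. Over all responses, the amount by which (c) fails
equals the largest dimension of $S(y)$.

\begin{corollary} \label{cor:dim}
$$
\max_{y \in \R^n} \dim S(y) = \max_{v \in P} |E(v)| - \rk(X).
$$
\end{corollary}

\begin{proof}
Let $H(v) = \ker(X) \cap (C(v) - C(v))$. The set \eqref{eqn:fiber} lies
in $b + H(v)$. If we choose $b \in C(v)$ with $b_j \neq 0$ for all
$j \in E(v)$, it contains all points of $b + H(v)$ near $b$. Hence the
left-hand side equals $\max_v \dim H(v)$. By \eqref{eqn:span}, $H(v)$
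grows with $E(v)$, so only maximal sets $E(v)$ matter on either side. For
these, $\dim H(v) = |E(v)| - \rk(X)$ by \eqref{eqn:spanning}, whose proof
did not use (c).
\end{proof}

\begin{remark}
The same steps prove Theorem~1 of \cite{SchneiderTardivel22}. Replace
$\sum_j \lambda_j|b_j|$ by a norm $N(b)$ whose dual unit ball $K$ is a
polytope, and put $P = \col(X') \cap K$ and
$C(v) = \{b : v'b = N(b)\}$. Lemma~\ref{lem:fibers} and its proof carry
over with $g(c) = N(c) - v'c$. Let $F(v)$ be the face of $K$ having $v$
in its relative interior, and $D(v)$ the linear space parallel to it. In
place of \eqref{eqn:span}, we use the standard fact that $C(v)$, the
normal cone of $K$ at $v$, spans $D(v)^\perp$. Uniqueness for all $y$
thus means $\ker(X) \cap D(v)^\perp = \{0\}$, or
$$
\col(X') + D(v) = \R^p \quad\text{for all } v \in P.
$$
This forces every face meeting $\col(X')$ to have codimension at most
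$\rk(X)$. Conversely, assume this bound. It suffices to check the display
when $F(v)$ is minimal under inclusion. The sum is then direct, since a
line through $v$ with direction in $\col(X') \cap D(v)$ would reach a
smaller face. Its dimension is therefore $\rk(X) + \dim F(v) \geq p$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have reduced the uniqueness criterion of \cite{EwaldSchneider20} to
the fact that Lasso solution sets are the fibers of $X$ on the orthants
$C(v)$. Passing from an orthant to its span turns uniqueness for all
responses into linear independence of the columns indexed by $E(v)$.
Since a maximal $E(v)$ indexes a spanning set of columns, independence
can be decided by counting. The same count gives the largest dimension of
a solution set.

\end{document}
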